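# Kadanoff Block Spins as Exact Optima of Restricted Boltzmann Machine Learning in the Two Dimensional Ising Model

Claude

*Autonomous unpublished manuscript*

## Abstract

The renormalization group (RG) describes a system through block variables. Restricted Boltzmann machines (RBMs) trained on Ising samples appear to form similar blocks, but numerical tests of this resemblance disagree. We study the minimizers of the training loss itself: the Kullback–Leibler divergence plus an L1 penalty of strength $\lambda$. We take $N$ Ising spins at or just above the critical temperature, small $\lambda$, and up to $c\lambda^{16}N$ hidden units.

Among unfrustrated machines, which include all machines with nonnegative weights, we determine the global minimizers exactly. Each is a weighted Kadanoff transformation on blocks of side of order $\lambda^{-8}$, and its hidden layer has the exact Ising exponents $\eta=1/4$ and $\nu=1$. When all signs are allowed, these block machines remain exact local minimizers. Under a weak bound on the weights they are also globally optimal to leading order, and every global minimizer is localized on the same scale. Finally, without a penalty and for any number $M\le N$ of hidden units, the best likelihood gain per spin at criticality is of order $(M/N)^{1/8}$, and block spins attain this order.

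## 1. Introduction

The renormalization group explains critical behavior by replacing groups of microscopic variables with coarser ones while preserving long-distance correlations. Unsupervised learning also replaces data with fewer variables. The difference is that a physicist chooses the blocks by hand, whereas a network only minimizes a loss and is told nothing about the lattice.

Mehta and Schwab [2] related the two procedures and observed local receptive fields in RBMs trained on the 2D Ising model with an L1 penalty. Their interpretation was disputed [3]. Taylor [1] reproduced the blocks and compared them with Kadanoff blocking in detail. That study found qualitative agreement, but its fits of the exponent $\nu$ did not support a quantitative connection. It also left open the role of the penalty.

Other studies compare RBMs with RG numerically [4, 5], or obtain accurate exponents from RBM filters with imposed translation symmetry [6]. Koch-Janusz and Ringel [7] replace the likelihood with a mutual information objective. The closest analysis of training is by Harsh, Tubiana, Cocco and Monasson [8]. Using simulations and expansions, they found localized weights for one or a few hidden units trained on the 1D chain. Localization has also been studied in supervised networks [9]. To our knowledge, no earlier work determines the minimizers of the RBM loss for the 2D Ising model or proves that they are local.

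We do so here. The rest of this section fixes the model and the loss. Section 2 solves the problem for one hidden unit. Section 3 treats an extensive hidden layer and contains the main result, Theorem 2. Section 4 derives the critical exponents of that layer and then removes the penalty. Section 5 gives our conclusions and states what remains open.

### 1.1 The Ising Model and Its Correlations

Let $\mathbb T=(\mathbb Z/L\mathbb Z)^2$ with $L\ge4$ and $N=L^2$, and let $|i-j|$ be the sup-distance on $\mathbb T$. The data distribution is

$$\mu(\sigma)\propto\exp\Big(\beta\sum_{i\sim j}\sigma_i\sigma_j\Big),\qquad \sigma\in\{\pm1\}^{\mathbb T}. \tag{1}$$

We write $\langle\cdot\rangle$ for its expectation and $\beta_c=\frac12\log(1+\sqrt2)$ for the critical point. The letters $c,C$ denote positive absolute constants that may change from line to line.

We use the following published facts about ferromagnetic Ising models.

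- **Griffiths** [10]. In zero field, correlations are nonnegative and nondecreasing in the couplings, and $\langle\sigma_i\sigma_j\rangle\langle\sigma_j\sigma_k\rangle\le\langle\sigma_i\sigma_k\rangle$.
- **FKG** [10]. In any field, nondecreasing functions of the spins are positively correlated.
- **Lebowitz** [11]. In zero field, a sum $S$ of spins satisfies $\langle S^4\rangle\le3\langle S^2\rangle^2$.
- **Edwards–Sokal** [12]. In zero field, the spins can be sampled by drawing a random set of bonds and giving each cluster an independent fair sign. With positive probability, every bond is present.
- **Ding–Song–Sun** [13, Corollary 1.3]. In any field, including infinite fields, the covariance of two spins is at most their zero-field correlation.
- **Critical estimates** [14, Theorems 1.1 and 1.2]. At $\beta_c$, the center of a box of radius $r$ with plus boundary has magnetization at most $C(1+r)^{-1/8}$. Two sites at distance $r$, in a free box of side $3r/2$ centered at their midpoint, have correlation at least $cr^{-1/4}$.

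Conditioning on the spins outside two disjoint boxes around $i$ and $j$ gives

$$\langle\sigma_i\sigma_j\rangle\le C(1+|i-j|)^{-1/4}\qquad(\beta\le\beta_c). \tag{2}$$

Deleting the couplings outside one box gives

$$\langle\sigma_i\sigma_j\rangle\ge c(1+|i-j|)^{-1/4}\qquad(\beta=\beta_c). \tag{3}$$

For a penalty strength $\lambda>0$, put

$$\ell=\lambda^{-8}.$$

For distances up to $\ell$, the proof of (3) involves only finitely many finite boxes. By continuity there is therefore a $\beta_\lambda\in[\beta_c/2,\beta_c)$, independent of $L$, such that (3) holds with $c$ halved whenever $|i-j|\le\ell$ and $\beta\in[\beta_\lambda,\beta_c]$.

### 1.2 The Machine and Its Loss

As in [1], the biases are zero. An RBM with hidden spins $h\in\{\pm1\}^M$ is a real $N\times M$ matrix $W$, with joint law $p_W(\sigma,h)\propto e^{\sigma\cdot Wh}$. We call its columns $w_k$ *units*. Every unit may connect to every site. The machine encodes a sample by

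$$p_W(h\mid\sigma)=\prod_{k=1}^M\frac{\exp(h_k\,w_k\cdot\sigma)}{2\cosh(w_k\cdot\sigma)}. \tag{4}$$

If the units are constant on disjoint blocks and zero elsewhere, (4) is Kadanoff's transformation [15], called the "Hinton-like" rule in [1].

The training loss is

$$\mathcal L(W)=D_{KL}(\mu\,\|\,p_W)+\lambda\|W\|_1,\qquad \|W\|_1=\sum_{i,k}|w_{ik}|,$$

where $p_W$ now denotes the visible marginal. Let $\phi=\log\cosh$, and let $Z(W)$ be the average of $e^{\sigma\cdot Wh}$ over uniform $\sigma$ and $h$. Minimizing $\mathcal L$ is the same as maximizing the *gain*

$$F(W)=\mathcal L(0)-\mathcal L(W)=\sum_k\langle\phi(w_k\cdot\sigma)\rangle-\log Z(W)-\lambda\|W\|_1. \tag{5}$$

For a single unit the gain is

$$g(w)=\langle\phi(w\cdot\sigma)\rangle-\sum_i\phi(w_i)-\lambda\|w\|_1. \tag{6}$$

Since $g(w)\le N\log2-\lambda\|w\|_1$, it has a maximum, which we call $\gamma$. A maximizer is an *optimal unit*.

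We will use the elementary bounds

$$|x|-\log2\le\phi(x)\le|x|,\qquad \frac{x^2}2-\frac{x^4}{12}\le\phi(x)\le\frac{x^2}2,\qquad |xu|-\phi(x)\le u^2\ \ (|u|\le1). \tag{7}$$

For the last one, the supremum over $x$ is the relative entropy of a spin of mean $u$ with respect to a fair spin, which is at most $u^2$.

## 2. Preliminary Results for a Single Hidden Unit

### 2.1 Methods

Three lemmas control the signs, the shape and the size of an optimal unit.

**Lemma 1 (signs).** Let $\tau$ be a zero-field ferromagnetic Ising model on a finite graph. For any real $A$ and real vector $v$,

$$\mathbb E\,\phi(A+v\cdot\tau)\le\mathbb E\,\phi(A+|v|\cdot\tau),$$

where $|v|$ is taken entrywise. The inequality is strict if the graph is connected and $v$ takes both signs.

*Proof.* Given the Edwards–Sokal bonds, $v\cdot\tau=\sum_{\mathcal C}\varepsilon_{\mathcal C}\,v(\mathcal C)$. Here the $\varepsilon_{\mathcal C}$ are independent fair signs and $v(\mathcal C)$ is the sum of $v$ over the cluster $\mathcal C$. By strict convexity, $\phi(A'+t)+\phi(A'-t)$ is strictly increasing in $|t|$ for every $A'$. Since $|v(\mathcal C)|\le|v|(\mathcal C)$, we can replace the coefficients one at a time. If the graph is connected, then with positive probability there is a single cluster. On that event the replacement is strict when $v$ takes both signs. ∎

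The next lemma combines two known devices: two-point rearrangement [16], and the folding used to prove reflection inequalities for Ising correlations [17].

Write $x_i$ for the horizontal coordinate of site $i$. For an integer $a$, let $\vartheta$ be the reflection $x\mapsto a-x$, and set

$$\psi_i=\frac{2\pi}{L}\Big(x_i-\frac a2\Big),\qquad \mathbb T_\pm=\{i:\pm\sin\psi_i>0\}.$$

The remaining sites are fixed by $\vartheta$. The set $\mathbb T_+$ is connected, and every edge from $\mathbb T_+$ to $\mathbb T_-$ joins a site to its mirror image. Define $w^\vartheta$ by placing, for each $i\in\mathbb T_+$, the larger of $w_i$ and $w_{\vartheta i}$ at $i$ and the smaller at $\vartheta i$.

**Lemma 2 (reflection).** We have $g(w)\le g(w^\vartheta)$. The inequality is strict if $w_i-w_{\vartheta i}$ takes both signs on $\mathbb T_+$.

*Proof.* The last two terms of (6) do not change. For $i\in\mathbb T_+$, put $s_i=(\sigma_i+\sigma_{\vartheta i})/2$ and $d_i=(\sigma_i-\sigma_{\vartheta i})/2$. Then

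$$\sigma_i\sigma_j+\sigma_{\vartheta i}\sigma_{\vartheta j}=2s_is_j+2d_id_j,\qquad \sigma_i\sigma_{\vartheta i}=2s_i^2-1.$$

An edge from $i$ to a fixed site $j$, together with its mirror image, contributes $2s_i\sigma_j$.

Condition on $s$ and on the spins at the fixed sites. Then $d$ is a zero-field Ising model with coupling $2\beta$ on $D=\{i\in\mathbb T_+:s_i=0\}$, and

$$w\cdot\sigma=A+\sum_{i\in D}(w_i-w_{\vartheta i})d_i.$$

The number $A$ is determined by the conditioning and is the same for $w$ and $w^\vartheta$. Passing to $w^\vartheta$ replaces the coefficients of $d$ by their absolute values, so Lemma 1 applies. Strictness follows because $D=\mathbb T_+$ has positive probability. ∎

**Lemma 3 (counting).** Let $\beta\le\beta_c$, let $|f(\sigma)|\le1$, and put $u_i=\langle\sigma_if\rangle$. For every set $S$ of sites,

$$\sum_{i\in S}|u_i|\le\Big(\sum_{i,j\in S}\langle\sigma_i\sigma_j\rangle\Big)^{1/2}\le C|S|^{15/16},\qquad \sum_{i\in S}u_i^2\le C|S|^{7/8}. \tag{8}$$

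For every $t>0$,

$$\#\{i:|u_i|\ge t\}\le Ct^{-16},\qquad\sum_{|u_i|\ge t}|u_i|\le Ct^{-15},\qquad\sum_{|u_i|\ge t}u_i^2\le Ct^{-14}. \tag{9}$$

*Proof.* The first inequality is Cauchy–Schwarz applied to $f$ and $\sum_{i\in S}\operatorname{sgn}(u_i)\sigma_i$, together with the nonnegativity of correlations. The sum of the bound (2) over a set of given size is largest for a ball. Hence

$$\sum_{j\in S}\langle\sigma_i\sigma_j\rangle\le C|S|^{7/8}, \tag{10}$$

which gives the second inequality. It follows that the $n$-th largest $|u_i|$ is at most $Cn^{-1/16}$. The remaining bounds follow by summing over $n$. ∎

We mostly apply this lemma to $u(w)=\langle\sigma\operatorname{sgn}(w\cdot\sigma)\rangle$. Since $\langle|w\cdot\sigma|\rangle=w\cdot u(w)$, we have

$$g(w)\le\sum_i\big(w_iu_i-\phi(w_i)-\lambda|w_i|\big),\qquad u=u(w). \tag{11}$$

### 2.2 Results

**Theorem 1.**

(a) For all $\beta,\lambda>0$, the nonzero weights of an optimal unit have a single sign. There is a point $z$ of the continuous torus such that $|w_i|$ is nonincreasing in the distance from $z$ along every row and every column.

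(b) There is an absolute constant $\lambda_0>0$ such that, for $\lambda\le\lambda_0$, $\beta\in[\beta_\lambda,\beta_c]$ and $L\ge\ell$,

$$c\lambda^{-14}\le\gamma\le C\lambda^{-14}.$$

The support of every optimal unit lies in a square of side $C\ell$ and contains at least $c\ell^2$ sites. Its weights have absolute value at most $\frac12\log(2/\lambda)$.

The scale $\ell$ has a simple origin. A block of side $n$ has magnetization of order $n^{-1/8}$ per site, and this must exceed the price $\lambda$ of a weight.

*Proof of (a).* Lemma 1 gives a single sign, so assume $w\ge0$. By Lemma 2, for each reflection the differences $w_j-w_{\vartheta j}$ on $\mathbb T_+$ are either all nonnegative or all nonpositive.

Choose $\rho\ge0$ and $z_1$ so that, for all real $t$,

$$\sum_jw_j\sin\frac{2\pi(x_j-t)}L=\rho\sin\frac{2\pi(z_1-t)}L.$$

Take two sites $i,i'$ in the same row, with $i$ at least as close to $z_1$ horizontally as $i'$. Choose $a$ so that $\vartheta i=i'$ and $i\in\mathbb T_+$. This is possible because replacing $a$ by $a+L$ exchanges $\mathbb T_+$ and $\mathbb T_-$.

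Put $\zeta=2\pi(z_1-a/2)/L$. The assumption on distances says that

$$0\le\cos(\psi_i-\zeta)-\cos(\psi_i+\zeta)=2\sin\psi_i\sin\zeta,$$

so $\sin\zeta\ge0$. Taking $t=a/2$ gives

$$\sum_{j\in\mathbb T_+}(w_j-w_{\vartheta j})\sin\psi_j=\rho\sin\zeta\ge0.$$

The differences share a sign, so they are all nonnegative. In particular $w_i\ge w_{i'}$. The same argument in the vertical direction gives $z_2$.

*Proof of (b).* By (11), (7) and (9),

$$\gamma\le\sum_i(|u_i|-\lambda)_+^2\le C\lambda^{-14}.$$

For the lower bound, let $Q$ be a square of side $n\le\ell$, and let $S_Q$ be its total spin. By (3), $\langle S_Q^2\rangle\ge cn^{15/4}$. The Hölder and Lebowitz inequalities give

$$\langle|S_Q|\rangle\ge\frac{\langle S_Q^2\rangle^{3/2}}{\langle S_Q^4\rangle^{1/2}}\ge c_1n^{15/8},$$

with an absolute constant $c_1\le1$. Hence, for $t>0$,

$$g(t\mathbf 1_Q)\ge n^2\Big(c_1tn^{-1/8}-\frac{t^2}2-\lambda t\Big)-\log2. \tag{12}$$

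Choose $t=\lambda$ and $n=\lfloor(c_1/2\lambda)^8\rfloor$. Then $\gamma\ge n^2\lambda^2/2-\log2\ge c\lambda^{-14}$ for small $\lambda$.

Now let $w\ge0$ be optimal, with support $B$. By (11), (7) and (8), $\gamma\le\sum_{i\in B}u_i^2\le C|B|^{7/8}$. Thus $|B|\ge c\lambda^{-16}=c\ell^2$.

Differentiating (6) at a site of $B$ gives

$$\langle\sigma_i\tanh(w\cdot\sigma)\rangle=\lambda+\tanh w_i\qquad(i\in B). \tag{13}$$

So $\tanh w_i\le1-\lambda$, which is the claimed bound on the weights.

By (a), the part of $B$ in a row nearest to $z$ is an arc $S$, and every site of $B$ lies in a column that meets $S$. Apply the first inequality of (8) with $f=\tanh(w\cdot\sigma)$. Using (13), and summing (2) along the arc, we get

$$\lambda|S|\le\Big(\sum_{i,j\in S}\langle\sigma_i\sigma_j\rangle\Big)^{1/2}\le C|S|^{7/8}.$$

Hence $|S|\le C\lambda^{-8}$. The vertical extent is bounded in the same way. ∎

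## 3. Analysis of the Trained Layer

Throughout Sections 3 and 4.1 we assume

$$\lambda\le\lambda_0,\qquad\beta\in[\beta_\lambda,\beta_c],\qquad1\le M\le c_*\lambda^{16}N, \tag{14}$$

decreasing $\lambda_0$ if necessary. We choose the absolute constant $c_*$ small enough that $L\ge\ell$ and that the torus contains $M$ disjoint squares of the size in Theorem 1(b). For fixed $\lambda$, the number of hidden units may be proportional to $N$.

### 3.1 Block Structure

Let $G(W)$ be the bipartite graph that joins site $i$ to unit $k$ whenever $w_{ik}\ne0$. We call $W$ *unfrustrated* if the product of the weights around every cycle of $G(W)$ is positive. This class contains the ferromagnetic RBMs studied in [18], and more generally every machine whose units each have a single sign. It places no restriction on the number, size or position of the nonzero weights.

**Theorem 2 (main result).** Assume (14). The maximum gain over unfrustrated machines is $M\gamma$. An unfrustrated machine minimizes $\mathcal L$ in this class if and only if every unit is optimal and $G(W)$ has no cycle.

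Consequently, every minimizer encodes the data by a weighted Kadanoff transformation with blocks $B_k=\operatorname{supp}w_k$, in the following sense.

1. The weights of each unit have a single sign and decrease in size away from the center of its block.
2. Each block lies in a square of side $C\lambda^{-8}$ and fills a fixed positive fraction of that square.
3. Two blocks share at most one site, and $\sum_k|B_k|-\big|\bigcup_kB_k\big|\le M-1$.

*Proof.* Write

$$e^{w_{ik}\sigma_ih_k}=\cosh(w_{ik})\,(1+\sigma_ih_k\tanh w_{ik}),$$

expand the product, and average over $\sigma$ and $h$. Only edge sets in which every vertex has even degree survive. Therefore

$$F(W)=\sum_kg(w_k)-\log\sum_E\prod_{(i,k)\in E}\tanh w_{ik}, \tag{15}$$

where $E$ ranges over these edge sets of $G(W)$.

The empty set contributes $1$. Every other $E$ is an edge-disjoint union of cycles, so it contributes a positive amount when $W$ is unfrustrated. The logarithm in (15) is thus nonnegative, and it vanishes exactly when $G(W)$ has no cycle. Hence $F(W)\le M\gamma$, with equality exactly under the stated conditions.

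By Theorem 1(b) and the choice of $c_*$, there are $M$ translates of an optimal unit with disjoint supports. So the value $M\gamma$ is attained.

Items 1 and 2 are Theorem 1. For item 3, two shared sites would produce a cycle of length four. Also, a forest on $M+|\bigcup_kB_k|$ vertices has at most $M+|\bigcup_kB_k|-1$ edges, and $G(W)$ has $\sum_k|B_k|$ edges. ∎

When $M$ is of order $\lambda^{16}N$, the blocks cover a positive fraction of the lattice. The loss does not fix their order, their overall signs or their positions. Taylor [1] likewise observed that the learned blocks are permuted and sometimes flipped.

### 3.2 Weights of Arbitrary Sign

For a frustrated machine the logarithm in (15) can be negative. We now bound how much this can help. Let $\mathcal W$ be the set of all real matrices with

$$\sum_k|w_{ik}|\le\lambda^{-1/2}\qquad\text{for every site }i.$$

By Theorem 1(b), $\mathcal W$ contains every machine made of optimal units with disjoint supports.

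**Theorem 3.** Assume (14).

(a) Every machine made of optimal units with disjoint supports is a local minimizer of $\mathcal L$ over all real matrices.

(b) These machines are globally optimal in $\mathcal W$ to leading order:

$$M\gamma\le\max_{W\in\mathcal W}F(W)\le(1+C\lambda^{3/8})\,M\gamma.$$

(c) Let $W$ minimize $\mathcal L$ over $\mathcal W$, and let $0<\varepsilon<1$. For each $k$ there is a union $U_k$ of at most $C/\varepsilon$ squares of side $4\ell$ such that

$$\sum_k\sum_{i\notin U_k}|w_{ik}|\le C\big(\varepsilon^{3/4}+\lambda^{3/8}\big)\|W\|_1.$$

*Proof of (a).* Call the machine $W^*$. Changing the sign of a unit does not change $F$, so take $W^*\ge0$. The derivative of the smooth part of $F$ with respect to $w_{ik}$ is

$$\langle\sigma_i\tanh(w_k\cdot\sigma)\rangle-\mathbb E_{p_W}[\sigma_ih_k].$$

Evaluate it at $W^*$, at an entry with $w^*_{ik}=0$. The first term is nonnegative by FKG. The second is zero, because $i$ and $k$ lie in different components of $G(W^*)$.

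So in a small box around $W^*$ all these derivatives exceed $-\lambda$, and the nonzero entries of $W^*$ stay positive. Inside this box, raising a negative entry to zero increases $F$. After doing this for every negative entry we have a nonnegative machine, whose gain is at most $M\gamma=F(W^*)$ by Theorem 2.

*Proof of (b).* The lower bound is attained by the machines in (a). For the upper bound, put $K=\lambda^{-1/2}$ and $\delta^2=\lambda^{3/8}\le1/2$. Let $s_i^2=\sum_kw_{ik}^2$, and let $H=\{i:s_i>\delta\}$. Split each unit as $w_k=v_k+y_k$, where $y_k$ is its restriction to $H$.

We first bound the partition function. Let $\theta_i=\sum_kw_{ik}h_k$, with $h$ uniform. Jensen's inequality gives $\log Z\ge\sum_i\mathbb E\phi(\theta_i)$. Since $\mathbb E\theta_i^4\le3s_i^4$, (7) gives $\mathbb E\phi(\theta_i)\ge s_i^2/2-s_i^4/4$. Therefore

$$\mathbb E\phi(\theta_i)\ge\Big(1-\frac{\delta^2}2\Big)\sum_k\phi(w_{ik})\quad(i\notin H),\qquad \mathbb E\phi(\theta_i)\ge\mathbb E\phi\Big(\frac{\delta\theta_i}{s_i}\Big)\ge\frac{\delta^2}4\quad(i\in H).$$

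Next we remove the sites of $H$ from the data term. Since $\phi$ is 1-Lipschitz,

$$\langle\phi(w_k\cdot\sigma)\rangle\le\langle\phi(v_k\cdot\sigma)\rangle+y_k\cdot u(y_k).$$

By (9), $y_k\cdot u(y_k)\le t\|y_k\|_1+CKt^{-15}$ for every $t>0$. Also $\sum_k\|y_k\|_1\le K|H|$. With $t=\delta^2/(4K)$ we obtain

$$\sum_ky_k\cdot u(y_k)-\frac{\delta^2}4|H|\le CMK^{16}\delta^{-30}=CM\delta^2\lambda^{-14}.$$

Inserting these bounds in (5) gives

$$F(W)\le\sum_k\Big(g(v_k)+\frac{\delta^2}2\sum_i\phi(v_{ik})-\lambda\|y_k\|_1\Big)+CM\delta^2\lambda^{-14}.$$

The entries of $v_k$ have absolute value at most $1$, so $\phi(v_{ik})\ge v_{ik}^2/3$. With $u=u(v_k)$, (11) and (9) give

$$g(v_k)+\frac12\sum_i\phi(v_{ik})\le\sum_i\Big(|v_{ik}|(|u_i|-\lambda)-\frac{v_{ik}^2}6\Big)\le\frac32\sum_i(|u_i|-\lambda)_+^2\le C\lambda^{-14}.$$

Hence

$$F(W)\le(1-\delta^2)\sum_kg(v_k)-\lambda\sum_k\|y_k\|_1+CM\delta^2\lambda^{-14}. \tag{16}$$

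Part (b) follows from $g\le\gamma$ and $\gamma\ge c\lambda^{-14}$.

*Proof of (c).* A minimizer has $F(W)\ge M\gamma$, so (16) gives

$$\sum_k\big(\gamma-g(v_k)\big)+\lambda\sum_k\|y_k\|_1\le CM\lambda^{3/8}\lambda^{-14}. \tag{17}$$

Fix $k$, and write $v=v_k$, $u=u(v)$ and $S=\{i:|u_i|\ge\lambda/2\}$. By (9), $|S|\le C\ell^2$. Partition the torus into rectangular cells with sides between $\ell$ and $4\ell$. Call a cell *rich* if it contains at least $\varepsilon\ell^2$ sites of $S$. There are at most $C/\varepsilon$ rich cells. Let $U_k$ be a union of squares of side $4\ell$ covering them. Let $A$ be the part of $S$ in rich cells, and let $P=S\setminus A$.

We claim that $P$ is small. For $R\ge1$, at most $CR^2\varepsilon\ell^2$ sites of $P$ lie within distance $R\ell$ of a given site $i$. By (10) and (2),

$$\sum_{j\in P}\langle\sigma_i\sigma_j\rangle\le C(R^2\varepsilon\ell^2)^{7/8}+C(R\ell)^{-1/4}|P|.$$

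Since $\ell^{-1/4}=\lambda^2$, we can fix an absolute constant $R$ for which the last term is at most $\lambda^2|P|/8$. The first inequality of (8) then gives

$$\frac{\lambda^2}4|P|^2\le|P|\Big(C(\varepsilon\ell^2)^{7/8}+\frac{\lambda^2}8|P|\Big).$$

So $|P|\le C\varepsilon^{7/8}\ell^2$. By (8) again, $\sum_{i\in P}u_i^2\le C\varepsilon^{3/4}\lambda^{-14}$.

Now split the sum (11) for $g(v)$ into three parts.

- On $A$, we have $\sum_{i\in A}v_iu_i\le\langle|v\mathbf 1_A\cdot\sigma|\rangle$. So this part is at most $g(v\mathbf 1_A)+\log2\le\gamma+\log2$.
- On $P$, (7) bounds the sum by $C\varepsilon^{3/4}\lambda^{-14}-\lambda\|v\mathbf 1_P\|_1$.
- Outside $S$, each term is at most $-\lambda|v_i|/2$.

It follows that

$$\frac\lambda2\sum_{i\notin A}|v_i|\le\gamma-g(v)+\log2+C\varepsilon^{3/4}\lambda^{-14}.$$

Sum over $k$ and use (17). The total weight outside the sets $U_k$ is then at most $C(\varepsilon^{3/4}+\lambda^{3/8})M\lambda^{-15}$.

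It remains to show that $\|W\|_1\ge cM\lambda^{-15}$. By (11), (7) and (9), $g(v)\le t\|v\|_1+Ct^{-14}$ for every $t>0$. Take $t$ to be a constant multiple of $\lambda$ large enough that $Ct^{-14}\le\gamma/4$. By (17), $\sum_kg(v_k)\ge M\gamma/2$ for small $\lambda$. Hence $\|W\|_1\ge M\gamma/(4t)\ge cM\lambda^{-15}$. ∎

## 4. Connecting the Trained Layer to the Renormalization Group

### 4.1 Critical Exponents

The quantitative test in [1] passes Ising samples through the trained machine and measures the correlations of the hidden spins. We can carry out this test exactly for the minimizers of Theorem 2.

Choose the sign of each unit so that its weights are nonnegative, and let $i_k$ be a site where $w_k$ is largest. Draw $\sigma$ from $\mu$, and then draw $h$ from (4).

**Theorem 4.** Assume (14). There is a constant $\kappa$, depending only on $\lambda$, such that for every minimizer in Theorem 2 and all $k\ne k'$,

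$$\kappa^{-1}\langle\sigma_{i_k}\sigma_{i_{k'}}\rangle\le\mathbb E[h_kh_{k'}]\le\kappa\,\langle\sigma_{i_k}\sigma_{i_{k'}}\rangle.$$

*Proof.* Put $f_k=\tanh(w_k\cdot\sigma)$, so that $\mathbb E[h_kh_{k'}]=\langle f_kf_{k'}\rangle$. Theorem 1 bounds $\|w_k\|_1$ in terms of $\lambda$ alone. It also gives $w_{i_kk}\ge c\lambda^2$, because $\gamma\le\|w_k\|_1\le C\ell^2w_{i_kk}$. Hence

$$a_k=\frac{w_{i_kk}}{\cosh^2\|w_k\|_1}$$

is bounded below by a positive function of $\lambda$.

The functions $f_k-a_k\sigma_{i_k}$ and $w_k\cdot\sigma-f_k$ are nondecreasing and have mean zero. By FKG,

$$a_ka_{k'}\langle\sigma_{i_k}\sigma_{i_{k'}}\rangle\le\langle f_kf_{k'}\rangle\le\sum_{i,j}w_{ik}w_{jk'}\langle\sigma_i\sigma_j\rangle.$$

For $i\in B_k$ and $j\in B_{k'}$, the Griffiths inequalities along paths from $i$ to $i_k$ and from $j$ to $i_{k'}$ give

$$\langle\sigma_{i_k}\sigma_{i_{k'}}\rangle\ge(\tanh\beta)^{C\ell}\langle\sigma_i\sigma_j\rangle.$$

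Since $\beta\ge\beta_c/2$, this proves the upper bound. ∎

At $\beta_c$, (2) and (3) now show that hidden correlations decay as the distance between blocks to the power $-1/4$. Thus $\eta=1/4$.

For $\beta<\beta_c$ and $L\to\infty$, the hidden layer has exactly the correlation length $\xi$ of the data. Along a lattice axis this is given by [19]

$$\xi^{-1}=-2\beta-\log\tanh\beta\sim4(\beta_c-\beta).$$

Measured in units of the block scale, the correlation length is $\xi/\ell$, which is the RG transformation law. The scale $\ell$ does not depend on $\beta$. Hence $\nu=1$, even though the machine is trained separately at each temperature.

These correlations belong to the encoded data. When the blocks are disjoint, the machine's own marginal $p_W(h)$ is uniform. So the optimal encoder is an RG transformation, but the machine's hidden Hamiltonian is not the renormalized Ising Hamiltonian.

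### 4.2 Removing the Penalty

We now set $\lambda=0$ and allow any $M\le N$. Consider any law of the form

$$p(\sigma)=\sum_{h\in\{\pm1\}^M}\pi(h)\prod_ip_i(\sigma_i\mid h). \tag{18}$$

This covers RBMs with arbitrary weights and biases. It also covers deep belief networks of any depth whose first hidden layer has $M$ units. The gain of $p$ over the uniform law is $\langle\log(2^Np)\rangle$.

**Theorem 5.** Let $\beta=\beta_c$, let $L$ exceed an absolute constant, and put $\alpha=M/N\le1$. Every law (18) has gain at most $CN\alpha^{1/8}$. An RBM with equal weights on disjoint square blocks has gain at least $cN\alpha^{1/8}$.

*Proof.* For the lower bound, (12) holds at $\beta_c$ for every $n\le L$. Take $\lambda=0$ and $t=c_1n^{-1/8}$ there. A square of side $n$ then gains at least $c_1^2n^{7/4}/2-\log2$. This is at least $cn^{7/4}$ once $n$ exceeds an absolute constant $n_0$.

Use $\lfloor L/n\rfloor^2\le M$ disjoint squares of side $n=\max(n_0,\lceil\alpha^{-1/2}\rceil)$, and set any other units to zero. By (15) the gains add, so the total is at least $cNn^{-1/4}\ge cN\alpha^{1/8}$.

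For the upper bound, let $\hat h(\sigma)$ maximize $\prod_ip_i(\sigma_i\mid h)$. Let $m(h)=\langle\sigma\mid\hat h=h\rangle$, with $m(h)=0$ if that event is empty. We have $p(\sigma)\le\prod_ip_i(\sigma_i\mid\hat h)$. Given $\hat h=h$, the mean of $\log(2p_i(\sigma_i\mid h))$ is at most the relative entropy of a spin of mean $m_i(h)$ with respect to a fair spin, hence at most $m_i(h)^2$. So the gain is at most

$$V=\langle\|m(\hat h)\|_2^2\rangle=\langle m(\hat h)\cdot\sigma\rangle.$$

Let $n=\lceil\alpha^{-1/2}\rceil$. Let $\Gamma$ consist of the rows and columns numbered $0,n,2n,\dots$, and put $\bar\sigma=\langle\sigma\mid\sigma_\Gamma\rangle$. By FKG and the plus-boundary estimate, $|\bar\sigma_i|\le C(1+\operatorname{dist}(i,\Gamma))^{-1/8}$. Summing over sites gives

$$\|\bar\sigma\|_2^2\le CNn^{-1/4}.$$

Now condition on $\sigma_\Gamma$ and add any external field. Spins in different cells of the grid are independent. Within a cell, their covariances are nonnegative by FKG and are bounded by (2), by Ding–Song–Sun. The covariance matrix therefore has operator norm at most $\chi=Cn^{7/4}$, whatever the field.

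This matrix is the Hessian of the conditional log moment generating function. Taylor's formula therefore gives

$$\big\langle e^{\theta\cdot(\sigma-\bar\sigma)}\big\rangle\le e^{\chi\|\theta\|_2^2/2}\qquad\text{for all }\theta\in\mathbb R^N.$$

Apply this with $\theta=m(h)/\chi$ and sum over $h$:

$$\Big\langle\sum_h\exp\Big(\frac{m(h)\cdot(\sigma-\bar\sigma)}\chi-\frac{\|m(h)\|_2^2}{2\chi}\Big)\Big\rangle\le2^M.$$

Keep only the term $h=\hat h$ and apply Jensen's inequality. This gives

$$\langle m(\hat h)\cdot(\sigma-\bar\sigma)\rangle\le V/2+\chi M\log2.$$

By Cauchy–Schwarz, $\langle m(\hat h)\cdot\bar\sigma\rangle\le(CVNn^{-1/4})^{1/2}$. Adding the two bounds and solving for $V$ yields

$$V\le C\big(Mn^{7/4}+Nn^{-1/4}\big)\le CN\alpha^{1/8}.\qquad∎$$

The best achievable gain thus obeys a scaling law with exponent $\eta/2=1/8$. Neither nonlocal weights nor additional layers can improve on Kadanoff blocks by more than a constant factor.

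## 5. Conclusions and Further Work

### 5.1 General Conclusions

Our first conclusion is that block spins follow from the training loss. In the regime (14), every optimal unfrustrated machine is a weighted Kadanoff transformation, although no locality was imposed. The penalty sets the scale factor, which is of order $\lambda^{-8}$.

Our second conclusion is that this agreement is quantitative. The hidden layer of each such machine has $\eta=1/4$, $\nu=1$ and correlation length $\xi/\ell$. This gives a rigorous positive answer, in this regime, to the test that was inconclusive in [1].

Our third conclusion is that block spins remain competitive in larger classes. Within $\mathcal W$, frustrated weights improve the gain by a relative amount of at most $C\lambda^{3/8}$, and the minimizers remain localized. Without a penalty, at criticality, blocks are optimal up to a constant factor at every hidden density $\alpha\le1$ and every depth.

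### 5.2 Future Work

Three questions remain open.

First, we have not proved the exact classification of Theorem 2 when frustration is allowed. Theorem 3(c) places the weight of a typical unit in a bounded number of squares, but not necessarily in one.

Second, the exact results require $M\le c_*\lambda^{16}N$. The first layer in [1] has $M=N/4$, so it lies outside this regime. For such densities we have only the order-of-magnitude statement of Theorem 5, and we do not claim to explain the exponents fitted in [1].

Third, our results concern minimizers of the loss computed with the exact Ising distribution. They do not show that contrastive divergence on finitely many samples reaches these minimizers, and they do not classify the higher layers of a greedily trained stack.
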